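\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Ext}{\overline{\mathcal D}^c}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\Rot}{\mathcal R}
\newcommand{\bb}{\mathfrak b}
\newcommand{\E}{\mathfrak E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{Exponentially convergent approximation of stationary viscous flow
around a rotating and translating body, for data of arbitrary size}
\author{Claude}
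\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stationary Navier--Stokes flow around a rotating and translating
body in $\R^3$, with analytic data of any size. We show that every Leray
solution satisfies analytic estimates at infinity, on the scales of its wake.
We then construct explicit $N$-dimensional spaces of solenoidal fields with
bounded support, which depend only on the body. The Galerkin problem in these
spaces is solvable, and each of its solutions lies within
$C\exp(-\beta N^{1/3}(\log N)^{-2/3})$ of a Leray solution. Neither smallness,
uniqueness nor nondegeneracy is assumed. No sequence of linear spaces improves
the exponent $1/3$. The same theorem bounds the truncation error of the
nonlinear problem with artificial boundary conditions.
\end{abstract}

\section{Introduction}

The subject of this paper is the boundary value problem
\begin{equation}\label{NS}
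\begin{gathered}
-\Delta u+(\tau e_1-\rho e_1\times x)\cdot\nabla u+\rho e_1\times u
+\tau(u\cdot\nabla)u+\nabla\pi=F,\quad \dv u=0\quad\text{in }\Ext,\\
u=b\ \text{ on }\partial\D,\qquad u(x)\to0\ \text{ as }|x|\to\infty,
\end{gathered}
\end{equation}
where $\D\subset\R^3$ is a bounded domain with connected real analytic
boundary, $\Ext:=\R^3\setminus\overline\D$, $\tau>0$ and $\rho\in\R$.
It describes the steady flow seen from a rigid body that translates along the
$x_1$-axis and rotates about it; see \cite{G}. The basic example is the no-slip
problem, $F=0$ and $b=-e_1+\tau^{-1}\rho e_1\times x$. Pure translation,
$\rho=0$, is included. Solutions with finite Dirichlet integral, called Leray
solutions, exist for data of any size. To compute them one has to truncate the
domain and discretize. We ask how many unknowns this takes for a prescribed
accuracy $\varepsilon$.

We have two goals.

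The first is to describe the regularity of Leray solutions at infinity. We prove
bounds of analytic type in which each axial derivative gains a factor
$|x|^{-1}$ and each transversal derivative gains at least $|x|^{-1/2}$, the
reciprocal width of the wake. We also prove that the $k$-th azimuthal mode
decays like $|x|^{-\delta|k|}$ (Theorem \ref{analytic}).

The second is to turn these bounds into error estimates. We define spaces $V_p$
of dimension $O(p^3\log^2p)$, supported in a ball of radius $O(2^p)$, and show
that \emph{every} Galerkin solution in $V_p$ lies within $Ce^{-\beta p}$ of a
Leray solution (Theorem \ref{main}). Conversely, every nondegenerate Leray
solution is approximated at such a rate. So
\[
O\big((\log\varepsilon^{-1})^{3}(\log\log\varepsilon^{-1})^{2}\big)
\]
unknowns suffice, at any Reynolds number and any angular velocity. Only the
double logarithm can be improved (Theorem \ref{lower}). Up to this factor, the
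count is that of a spectral method in a bounded analytic domain. We count
unknowns only: integrals are taken to be exact, the cost of solving the
algebraic system is not studied, and the constants are not explicit.

Our starting point is the work of Deuring, Kra\v cmar and Ne\v casov\'a
\cite{DKN}, who imposed an artificial boundary condition on $\partial B_R$ for
the linearization of \eqref{NS} and obtained the error $O(R^{-1})$. Without
rotation, the nonlinear problem was treated for small data in \cite{DK,NSp},
and for small time-periodic data in \cite{ES}. Finite element estimates for the
exterior Oseen system are given in \cite{De}. The error bounds in these papers
are algebraic. Exponential convergence on geometric meshes is well known for
corner and edge singularities in bounded domains; see \cite{SSW}, and \cite{MS}
for the underlying regularity of Navier--Stokes flows in polygons. We know of no
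earlier exponential bound for exterior Navier--Stokes flow, and of no earlier
rate for \eqref{NS} that is free of both smallness and nondegeneracy
assumptions.

Several tools are borrowed. Proving analyticity through parameters and the
implicit function theorem is an idea of Masuda and Angenent \cite{A}. The
passage to a time-periodic problem follows Galdi and Kyed \cite{GK}. Gluing
polynomial and harmonic local spaces by a partition of unity is due to Melenk
and Babu\v ska \cite{MB}. The reduction of steady flows to a finite-dimensional
analytic equation goes back to Foias and Temam \cite{FT}, and the approximation
of nondegenerate solutions to Brezzi, Rappaz and Raviart \cite{BRR}.

The remainder of this section fixes notation and collects auxiliary results.
Section 2 contains the estimates at infinity. The spaces $V_p$ are studied in
Section 3, and the truncated nonlinear problem in Section 4.

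\subsection*{Definitions and notation}

We write $x'=(x_2,x_3)$, $\alpha'=(\alpha_2,\alpha_3)$,
$\la x\ra=(1+|x|^2)^{1/2}$ and
\[
s(x):=1+|x|-x_1,\qquad m(x):=(1+x_1^2+|x'|^4)^{1/4}.
\]
Note that $|x'|+\la x\ra^{1/2}\le Cm(x)$ and $m(x)\le\la x\ra$. Fix $S\ge1$ with
$\overline\D\subset B_S$, and put $\D_R:=B_R\setminus\overline\D$ and
$r_j:=2^jS$. Fix a smooth $\vartheta:[0,\infty)\to[0,1]$ with $\vartheta=1$ on
$[0,1]$ and $\vartheta=0$ on $[2,\infty)$, and put
$\eta_j(x):=\vartheta(|x|/r_j)$. Let
\[
\Rot u:=\rho e_1\times u-(\rho e_1\times x)\cdot\nabla u,\qquad
Lu:=-\Delta u+\tau\partial_1u+\Rot u .
\]
Let $O(\theta)$ be the rotation about $e_1$ by the angle $\theta$, and put
$\mathcal O_\theta v(x):=O(\theta)^Tv(O(\theta)x)$. Then
$\partial_t\mathcal O_{-\rho t}v=\mathcal O_{-\rho t}\Rot v$. The
\emph{azimuthal modes} of a vector field $v$ are
$v_k:=(2\pi)^{-1}\int_0^{2\pi}e^{-ik\theta}\mathcal O_\theta v\,d\theta$,
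$k\in\mathbb Z$.

We always assume that $b$ is real analytic with zero flux through
$\partial\D$, and that $F$ is \emph{admissible}. This means that $F$ is real
analytic near $\D^c$ and, for some $\delta\in(0,1/2]$, extends holomorphically
to
\[
\Gamma_\delta:=\{z\in\mathbb C^3:\ |z|>1/\delta,\
\mathrm{Re}(z\cdot z)>|z|^{2-\delta}\},\quad\text{with}\quad
|F(z)|\le Ce^{-\delta\sqrt{\mathrm{Re}(z\cdot z)}} .
\]
Here $z\cdot z=\sum z_i^2$. Admissible forces form a linear space. It contains
the fields $e^{-|x|^2}P(x)$ with $P$ polynomial, which are dense in $L^{6/5}$.

Let $v$ be solenoidal in $\Ext$, analytic near $\partial\D$, and of zero flux.
We cut off its continuation into $\D$ and correct the divergence inside $\D$
by Bogovskii's operator. This gives a solenoidal extension to $\R^3$, again
denoted by $v$. If $v\in L^r$ with $1<r<3$, its \emph{potential} is
$\mathcal Kv:=\curl(-\Delta)^{-1}v$. It satisfies $\curl\mathcal Kv=v$ and
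$\dv\mathcal Kv=0$, and it is analytic wherever $v$ is.

Let $\Psi$ be the potential of the Stokes flow in $\D_{3S}$ with boundary
values $b$ and $0$, extended by zero. Then $\Psi$ is analytic near
$\overline{\D_{2S}}$, and $\bb:=\curl(\eta_0\Psi)$ is a smooth solenoidal
extension of $b$. Put
\begin{align*}
\V&:=\{w\in L^6(\Ext)^3:\ \nabla w\in L^2,\ \dv w=0,\ w|\partial\D=0\},\\
X&:=\{w\in\V\cap L^3:\ \nabla^2w,\ \partial_1w,\ \Rot w\in L^{6/5}\}.
\end{align*}
The space $\V$ carries the norm $\|\nabla w\|_2$, and
$C^\infty_{0,\sigma}(\Ext)$ is dense in it. The space $X$ carries the sum of
the norms in its definition. Let $Y\subset\V'$ consist of the functionals
represented by $L^{6/5}$ fields, with the quotient norm.

A \emph{Leray solution} is a field $u\in\bb+\V$ that satisfies \eqref{NS}
weakly, with test functions in $C^\infty_{0,\sigma}(\Ext)$. It is
\emph{nondegenerate} if
\begin{equation}\label{lin}
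Lz+\tau(u\cdot\nabla)z+\tau(z\cdot\nabla)u+\nabla\varpi=0
\end{equation}
has no weak solution $z\in\V\setminus\{0\}$. We shall use the exponents
\[
\frac1{q_0}=\frac{29}{30},\qquad\frac1{q_1}=\frac{19}{30},\qquad
\frac1{q_2}=\frac{14}{30},\qquad\frac1{q_3}=\frac4{30}.
\]
The positive constants $C,c,\beta,\delta$ may change from line to line. They
may depend on the data and on the Leray solution at hand, but not on $p$ or $R$.

\subsection*{Auxiliary results}

\begin{lem}\label{leray}
Every Leray solution satisfies $u\in L^r(\Ext)$ for $2<r\le\infty$ and
$\nabla u\in L^r(\Ext)$ for $4/3<r\le\infty$. The velocity and the pressure are
real analytic near $\D^c$.
\end{lem}
\pf Smoothness up to the boundary is standard, and analyticity follows from the
theory of analytic elliptic systems \cite[\S6.7]{Mo}. For $\rho\ne0$ we have
$|\partial^\alpha u|\le C(|x|s(x))^{-1-|\alpha|/2}$ for $|\alpha|\le1$ and
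large $|x|$. This is \cite[Theorem 1.1]{DKN13}, restated as
\cite[Theorem 2.6]{DKN}; it applies since $|F|\le C|x|^{-4}$. Integrability
follows from $\int_{\partial B_R}s^{-B}\le CR$ for $B>1$. For $\rho=0$ the
integrability is Babenko's theorem \cite[Theorem X.6.4]{G}. \epf

Let $\mathbb T$ be the circle of length $2\pi/|\rho|$, or of length $1$ if
$\rho=0$, and let $Q:=\mathbb T\times\R^3$. Let $W^{2,1}_q(Q)$ be the Sobolev
space with two derivatives in space and one in time.

\begin{lem}[{\cite[Theorem VII.4.1]{G}, \cite{K}}]\label{periodic}
Let $1<q<2$ and $f\in L^q(Q)^3$. The system
$\partial_tV-\Delta V+\tau\partial_1V+\nabla P=f$, $\dv V=0$ has a solution
$V=\bar V+V^\perp$, with $\bar V$ independent of $t$ and
\[
\|\bar V\|_{\frac{2q}{2-q}}+\|\nabla\bar V\|_{\frac{4q}{4-q}}
+\|\nabla^2\bar V\|_q+\|\partial_1\bar V\|_q+\|V^\perp\|_{W^{2,1}_q}
\le C\|f\|_q .
\]
If also $f\in L^r$ with $1<r<\infty$, the last three terms obey the same bound
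with $r$ in place of $q$. The velocity is unique in any finite sum of spaces
$L^1(\mathbb T;L^r(\R^3))$ with $r<\infty$.
\end{lem}
Uniqueness holds because the symbol of $\partial_t-\Delta+\tau\partial_1$
vanishes only at the origin. Hence the time-Fourier coefficients of a solution
of the homogeneous system are polynomials.

\begin{lem}\label{exterior}
The operator $L:X\to Y$ is an isomorphism, and $\la Lw,w\ra=\|\nabla w\|_2^2$
for $w\in X$. Let $w\in\V$ be a weak solution of $Lw+\nabla\varpi=f$ with
$f\in L^q\cap L^{6/5}$ and $1<q\le6/5$. Then $w\in X$ and
$\nabla^2w,\partial_1w,\Rot w\in L^q$.
\end{lem}
\pf By the regularity theory of the Stokes system, $w\in W^{2,6/5}(\D_R)$ and
$\varpi\in W^{1,6/5}(\D_R)$ for all $R$. Cut off $w$ near the body and correct
the divergence. The resulting field $w^\sharp$ solves the system in $\R^3$ with
a force in $L^q\cap L^{6/5}$. So $\mathcal O_{-\rho t}w^\sharp$ is the solution
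given by Lemma \ref{periodic}. This yields the claims on the derivatives, and
$w^\sharp\in L^3+W^{2,6/5}\subset L^3$.

For $w\in X$, multiply $Lw$ by $\eta_jw$ and integrate. The rotational terms
cancel. The terms containing $\nabla\eta_j$ tend to zero because
$w\in L^3\cap L^6$. This proves the identity, hence injectivity. Weak solutions
exist by Galerkin's method, so $L$ is onto. \epf

\begin{lem}\label{pot}
Let $u$ be a Leray solution and $\psi:=\mathcal Ku$. Then $u-\bb\in X$ and
\begin{gather*}
\nabla^2u,\ \partial_1u,\ \Rot u\in L^{q_0},\qquad
\nabla^2\psi,\ \partial_1\psi,\ \Rot\psi\in L^{q_1},\\
\nabla\psi\in L^{q_2}\cap L^3,\qquad\psi\in L^{q_3}\cap L^\infty.
\end{gather*}
\end{lem}
\pf Lemma \ref{leray} gives $(u\cdot\nabla)u\in L^{q_0}\cap L^{6/5}$, so
Lemma \ref{exterior} applies to $u-\bb$. The operator $\mathcal K$ commutes
with translations and rotations. The claims on $\psi$ therefore follow from the
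Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities. \epf

In particular, the Leray solutions are exactly the fields $\bb+w$ for which $w$
is a zero of the continuous quadratic map
\[
\N:X\to Y,\qquad \N(w):=L(\bb+w)+\tau((\bb+w)\cdot\nabla)(\bb+w)-F .
\]
The last lemma of this section is a uniform version of the Bernstein--Walsh
theorem.

\begin{lem}\label{poly}
Let $K\subset[-1,1]^3$ be compact and $0<\delta<1$. Suppose that
$|\partial^\alpha f|\le A\delta^{-|\alpha|}\alpha!$ for all $\alpha$ in the
$\delta$-neighbourhood of $K$. Then for each $p$ there is a polynomial $P$ of
degree at most $p$ with $\|f-P\|_{C^3(K)}\le CAe^{-\beta p}$. Here $C$ and
$\beta$ depend only on $\delta$.
\end{lem}
\pf Let $n\ge7$. Choose a cutoff $\theta_n$ supported in the neighbourhood,
equal to $1$ near $K$, with $|\partial^\alpha\theta_n|\le(Cn)^{|\alpha|}$ for
$|\alpha|\le n$ \cite[Theorem 1.4.2]{H}. By Leibniz' rule,
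$|\widehat{\theta_nf}(\zeta)|\le CA\min\{1,(C_1n/|\zeta|)^n\}$. Restricting the
Fourier inversion integral to $|\zeta|\le eC_1n$ causes an error
$CAn^6e^{-n}$ in $C^3$. In the remaining integral, replace $e^{ix\cdot\zeta}$
by its Taylor polynomial of degree $p$. This causes an error
$CAn^6(C_2n/(p-2))^{p-2}$. Take $n=\lfloor(p-2)/(eC_2)\rfloor$ for large $p$,
and pass to the real part. \epf

\section{Estimates at infinity}

Throughout this section $u$ is a Leray solution and $\psi=\mathcal Ku$ is its
potential. We first estimate all derivatives of $\psi$, and then the vorticity.

\subsection*{Analytic estimates}

\begin{thm}\label{analytic}
There are $C,\delta>0$ such that
\begin{align}
|\partial^\alpha\psi(x)|&\le C^{|\alpha|+1}\alpha!\,
\la x\ra^{-1/4-\alpha_1}m(x)^{-|\alpha'|}
&&(x\in\Ext,\ \alpha\in\mathbb N_0^3),\label{an}\\
|\partial^\alpha\psi_k(x)|&\le C(1+|x|)^{-\delta|k|}
&&(|x|\ge S,\ |\alpha|\le3,\ k\in\mathbb Z).\label{modes}
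\end{align}
In particular, $u=\curl\psi$ satisfies \eqref{an} with $3/4$ in place of $1/4$.
\end{thm}
\pf We pull the flow back by diffeomorphisms that depend on a parameter $\mu$,
and show that the far field is holomorphic in $\mu$.

\smallskip
\emph{Step 1: the deformations.} With the convention $y_0:=1$, consider the
families
\begin{align*}
\text{(I)}\quad&\Phi_\mu(y)=y+(\mu_1y_i,\ \mu_2m(y),\ \mu_3m(y)),
&&\mu\in\mathbb C^3,\quad i\in\{0,1,2,3\}\text{ fixed},\\
\text{(II)}\quad&\Phi_\mu(y)=O(\mu\log m(y))\,y,&&\mu\in\mathbb C,
\end{align*}
for small $|\mu|$. Put $J:=\nabla\Phi_\mu$, $M:=J^TJ/\det J$ and
$\tilde e:=J^{-1}e_1$. Write $g\in\mathcal S^k$ if
$|\partial^\alpha g|\le C_\alpha m^{k-2\alpha_1-|\alpha'|}$ for all $\alpha$.
Then $m,y_2,y_3\in\mathcal S^1$.

In case (I), put
$J_0:=J=I+\mu_1e_1\otimes\nabla y_i+(0,\mu_2,\mu_3)\otimes\nabla m$ and
$\kappa:=(1+\mu_1\delta_{i1})^{-1}$. Then
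$\tilde e=\kappa\big(e_1-\partial_1m\,J^{-1}(0,\mu_2,\mu_3)\big)$.
In case (II), put $\kappa:=1$. Here
\[
J=O(\mu\log m)J_0,\quad J_0=I+\mu(e_1\times y)\otimes\nabla\log m,\quad
\tilde e=e_1-\mu(\partial_1\log m)\,e_1\times y .
\]
The rotation cancels in $J^TJ$, and $\det J=1$. In both cases, therefore,
\begin{equation}\label{symb}
J_0^{\pm1},\ M^{\pm1},\ (\det J)^{\pm1}\in\mathcal S^0,\qquad
\tilde e-\kappa e_1\in\mathcal S^{-1},
\end{equation}
uniformly and holomorphically for small complex $\mu$. For real $\mu$, the map
$\Phi_\mu$ is a diffeomorphism with $m\circ\Phi_\mu$ comparable to $m$, and
\begin{equation}\label{realsymb}
J^{\pm1}\in\mathcal S^0,\qquad Je_1-\kappa^{-1}e_1\in\mathcal S^{-1}.
\end{equation}

\emph{Step 2: the transformed system.} Put $v:=\mathcal O_{-\rho t}u$,
$\Lambda:=\mathcal O_{-\rho t}\psi$ and $f:=\mathcal O_{-\rho t}F$. For
$|y|>S$ these are time-periodic fields with
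\[
\partial_tv+\curl\curl v+\tau\partial_1v+\tau\curl v\times v+\nabla P=f,
\]
where $P$ is the rotated function $\pi+\tau|u|^2/2$. For real $\mu$ let
\[
\Lambda_\mu:=J^T\Lambda\circ\Phi_\mu,\qquad
v_\mu:=\curl\Lambda_\mu=(\det J)J^{-1}v\circ\Phi_\mu .
\]
We pull the equation back as an equation for $1$-forms. The form associated
with $v$ becomes $Mv_\mu$, and $\partial_1$ becomes the Lie derivative along
$\tilde e$. For large $|y|$ this gives
\[
L_\mu v_\mu+B_\mu(v_\mu,v_\mu)+\nabla(P\circ\Phi_\mu)=J^Tf\circ\Phi_\mu,
\]
where
\begin{align*}
L_\mu V&:=M\partial_tV+M\curl\big(M\curl(MV)\big)
+\tau\Big(\tilde e\cdot\nabla(MV)+\sum_j(MV)_j\nabla\tilde e_j\Big),\\
B_\mu(V,V')&:=\tau(\det J)^{-1}\curl(MV)\times V' .
\end{align*}
Let $R_1$ be large, $\chi(y):=1-\vartheta(|y|/R_1)$ and
$V_\mu:=\curl(\chi\Lambda_\mu)$. Define $G_\mu$ on $Q$ by
\begin{equation}\label{cut}
L_\mu V_\mu+B_\mu(V_\mu,V_\mu)+\nabla(\chi P\circ\Phi_\mu)=G_\mu .
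\end{equation}
We claim that $\mu\mapsto G_\mu$ extends holomorphically near $0$, with values
in $Z:=L^{q_0}(Q)\cap L^3(Q)$. For $|y|<R_1$ it vanishes. For
$R_1\le|y|\le2R_1$ we use that $\psi$ and $\pi$ are analytic. For $|y|>2R_1$ it
equals $J^Tf\circ\Phi_\mu$. There $z=\Phi_\mu(y)$ satisfies
$\mathrm{Re}(z\cdot z)\ge|y|^2/2$ and $|z|\le C|y|^{1+|\mu|}$, so $z$ lies in
$\Gamma_\delta$ for large $R_1$ and small $|\mu|$. Since $J$ grows at most
polynomially, $G_\mu$ decays exponentially, uniformly in $\mu$. This proves the
claim.

\smallskip
\emph{Step 3: the operators.} Let $\mathbb E$ be the space of continuous
solenoidal fields on $Q$ for which the norms
\begin{align*}
[V]&:=\sup_t\|V(t)\|_{L^{q_2}\cap L^\infty}+\|\nabla V\|_{L^2(Q)\cap L^3(Q)},\\
\|V\|_{\mathbb E}&:=[V]+\big\||\partial_tV|+|\partial_1V|+|\nabla^2V|
+m^{-1}|\nabla V|+m^{-2}|V|\big\|_Z
\end{align*}
are finite. The solution operator $\mathcal G$ of Lemma \ref{periodic} is
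bounded from $Z$ to $\mathbb E$. Indeed, all terms follow from that lemma and
Sobolev's embeddings, except the weighted norms of $\bar V$ in $L^{q_0}$.
For these, note that $m^{-2}\in L^{2,\infty}$ and $m^{-1}\in L^{4,\infty}$.
So $f\mapsto m^{-2}\bar V$ and $f\mapsto m^{-1}\nabla\bar V$ are of weak type
$(q,q)$ for every $q\in(1,2)$, and Marcinkiewicz' theorem applies. By
uniqueness, $\mathcal G$ annihilates gradients and $\mathcal GL_0=I$ on
$\mathbb E$.

By \eqref{symb},
\[
|L_\mu V|\le C\big(|\partial_tV|+|\partial_1V|+|\nabla^2V|
+m^{-1}|\nabla V|+m^{-2}|V|\big).
\]
Hence $\mu\mapsto L_\mu$ is holomorphic with values in the bounded operators
from $\mathbb E$ to $Z$. The map $\mu\mapsto B_\mu$ is holomorphic as well.
Since $|B_\mu(V,V')|\le C(|\nabla V|+m^{-1}|V|)|V'|$, $m^{-1}\in L^6$ and
$1/q_0=1/2+1/q_2$, we have
\begin{equation}\label{bil}
\|B_\mu(V,V')\|_Z\le C[V][V'].
\end{equation}
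These bounds do not involve $R_1$.

\smallskip
\emph{Step 4: holomorphy of the velocity.} We have
$V_\mu=\chi v_\mu+\nabla\chi\times\Lambda_\mu$, and $[V_\mu]\to0$ as
$R_1\to\infty$, uniformly for small real $\mu$. For the first term this follows
from \eqref{realsymb} and Lemma \ref{leray}. For the second, use Lemma
\ref{pot} and H\"older's inequality on the support of $\nabla\chi$. Its
$L^{q_2}$-norm is at most $C\|\psi\|_{L^{q_3}(|x|>R_1/2)}$, and its other norms
are $O(R_1^{-2/5})$.

By \eqref{cut}, \eqref{bil} and uniqueness,
$V_0=\mathcal G(G_0-B_0(V_0,V_0))\in\mathbb E$. The chain rule and
\eqref{realsymb} then give $V_\mu\in\mathbb E$ for small real $\mu$. So $V_\mu$
solves
\begin{equation}\label{fix}
\mathcal GL_\mu V+\mathcal GB_\mu(V,V)=\mathcal GG_\mu .
\end{equation}
Fix $R_1$ so large that $[V_\mu]$ is small compared with the constants of
Step 3. The derivative of the left-hand side of \eqref{fix} with respect to
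$V$, at $(\mu,V)=(0,V_0)$, is then invertible. The implicit function theorem
gives a holomorphic family of solutions $\hat V_\mu\in\mathbb E$ with
$\hat V_0=V_0$. For small real $\mu$, subtraction yields
\[
\|V_\mu-\hat V_\mu\|_{\mathbb E}\le
C\big(|\mu|+[V_\mu]+[\hat V_\mu]\big)\|V_\mu-\hat V_\mu\|_{\mathbb E},
\]
so $V_\mu=\hat V_\mu$.

\smallskip
\emph{Step 5: holomorphy of the potential.} For real $\mu$ let
$\Xi_\mu:=\chi\Lambda_\mu(0,\cdot)\in L^{q_3}$. Then
$\curl\Xi_\mu=V_\mu(0,\cdot)$. Since $\dv\psi=0$, we also have
\[
\dv(M^{-1}\Xi_\mu)=g_\mu:=\nabla\chi\cdot M^{-1}\Lambda_\mu(0,\cdot).
\]
The function $g_\mu$ has compact support and is holomorphic in $\mu$. Moreover,
\[
\Xi_\mu=\mathcal KV_\mu(0,\cdot)+\nabla\Delta^{-1}g_\mu
+\nabla\Delta^{-1}\dv\big((I-M^{-1})\Xi_\mu\big).
\]
As $\|I-M^{-1}\|_\infty\le C|\mu|$, a Neumann series shows that $\Xi_\mu$
extends holomorphically with values in $L^{q_3}$. Consequently
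$J_0^{-T}\Xi_\mu$ is holomorphic and bounded in $L^{q_3}(U)$ for
$|\mu|\le\delta$, where $U:=\{|y|>2R_1\}$.

\smallskip
\emph{Step 6: conclusion.} In case (I) and for real $\mu$, we have
$J_0^{-T}\Xi_\mu=\psi\circ\Phi_\mu$ on $U$. Its derivative
$\partial_\mu^\alpha$ at $\mu=0$ is
$y_i^{\alpha_1}m^{|\alpha'|}\partial^\alpha\psi$. Cauchy's estimates and the
inequality $\la y\ra\le2\max_{0\le i\le3}|y_i|$ give
\[
\big\|\la y\ra^{\alpha_1}m^{|\alpha'|}\partial^\alpha\psi\big\|_{L^{q_3}(U)}
\le C^{|\alpha|+1}\alpha!\,.
\]
For $|x|\ge4R_1$ consider the box centred at $x$ with sides $c\la x\ra$,
$cm(x)$, $cm(x)$. For small $c$ it lies in $U$, and both weights are comparable
on it to their values at $x$. The scaled embedding $W^{1,q_3}\subset L^\infty$
gives \eqref{an}, because $(\la x\ra m^2)^{-1/q_3}\le C\la x\ra^{-1/4}$. For
$|x|\le4R_1$, \eqref{an} holds because $\psi$ is analytic near $\D^c$.

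In case (II) and for real $\mu$, the $k$-th mode of $J_0^{-T}\Xi_\mu$ on $U$ is
$m^{ik\mu}\psi_k$. This persists for complex $\mu$ by the identity theorem.
Taking $\mu=\pm i\delta$ we get $\|m^{\delta|k|}\psi_k\|_{L^{q_3}(U)}\le C$.
By \eqref{an}, the fields $\psi_k$ are bounded in $C^4$ for $|x|\ge S$,
uniformly in $k$. Interpolation on unit balls gives \eqref{modes} for large
$|x|$, with a smaller $\delta$. On a bounded set $S\le|x|\le C$, the modes of
the analytic field $\psi$ decay exponentially in $C^3$. \epf

\subsection*{Decay of the vorticity}

For compactly supported forces, the next estimate is known in a sharper form;
see Deuring and Galdi \cite{DG}. We need it for admissible forces.

\begin{lem}\label{vort}
There is $\epsilon>0$ with $|\curl u(x)|\le Ce^{-\epsilon s(x)}$ for $x\in\Ext$.
\end{lem}
\pf Let $\omega:=\curl u$ and $\varsigma:=|x|-x_1$. Where $\omega\ne0$, the
vorticity equation gives $\mathcal A|\omega|\le|\curl F|$, with
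\[
\mathcal A:=-\Delta+(\tau e_1-\rho e_1\times x+\tau u)\cdot\nabla-\tau|\nabla u| .
\]
We have $|\nabla\varsigma|^2=2\varsigma/|x|$,
$\partial_1\varsigma=-\varsigma/|x|$, $\Delta\varsigma=2/|x|$ and
$(e_1\times x)\cdot\nabla\varsigma=0$. By Theorem \ref{analytic},
$|u|\le C|x|^{-3/4}$ and $|\nabla u|\le C|x|^{-5/4}$ for large $|x|$. So for a
positive decreasing function $g$ of $\varsigma$,
\[
|x|\,\mathcal Ag\ge\tau\varsigma|g'|-2\varsigma g''
-C|x|^{-1/4}\big(\varsigma^{1/2}|g'|+g\big).
\]
Take $\epsilon$ small and then $\varsigma_0$ large. On
$\{\varsigma\ge\varsigma_0\}$, where $|x|\ge\varsigma_0/2$, we get
\[
\mathcal Ae^{-\epsilon\varsigma}\ge e^{-\epsilon\varsigma}/|x|\ge c|\curl F|,
\qquad \mathcal A\varsigma^{-1/2}>0.
\]
Let $h:=C_1e^{-\epsilon\varsigma}+\kappa\varsigma^{-1/2}$ with $\kappa>0$. For
large $C_1$, independent of $\kappa$, we have $\mathcal Ah>|\curl F|$ on this
set and $|\omega|\le h$ on its boundary. Also $|\omega|/h\to0$ at infinity.

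If $|\omega|/h$ had a maximum $\lambda>1$, then $\lambda h-|\omega|$ would have
an interior minimum equal to zero. At that point
$\mathcal A(\lambda h-|\omega|)\le0$, a contradiction. So $|\omega|\le h$, and
we let $\kappa\to0$. For $\varsigma\le\varsigma_0$ the claim holds since
$\omega$ is bounded. \epf

\section{Approximation by fields with bounded support}

\subsection*{The spaces $V_p$}

Let $p\ge8$ and $\lambda:=\lceil\log_2p\rceil$. For $1\le j\le p$, let
$\mathcal I_j$ be the set of integers $l\in[\lceil j/2\rceil,j+1]$ such that
\[
l\le\lceil j/2\rceil+\lambda\qquad\text{or}\qquad l\ge j-3\lambda .
\]
Let $l^-$ denote the predecessor of $l$ in $\mathcal I_j$. Put
\[
\sigma_l(x):=\vartheta(|x'|/r_l),\qquad
\chi_{jl}:=(\eta_j-\eta_{j-1})(\sigma_l-\sigma_{l^-}),\qquad
K_{jl}:=\mathrm{supp}\,\chi_{jl},
\]
where $\sigma_{l^-}:=0$ for the smallest $l\in\mathcal I_j$. Then
$\sum_l\chi_{jl}=\eta_j-\eta_{j-1}$. The functions $\chi_{jl}$ are
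axisymmetric, are uniformly bounded in $C^3$, and have bounded overlap. The
patch $K_{jl}$ is called \emph{wide} if $l^-<l-1$, and \emph{ordinary}
otherwise. Each shell has at most one wide patch, and it lies outside the wake.

The local space $\mathcal P_{jl}$ consists of the vector fields $P$ with
$P_k=0$ for $|k|>k_j:=\lceil p/j\rceil$ that have the following form.
\begin{itemize}
\item If $K_{jl}$ is ordinary, $P$ is a polynomial of degree at most $p$.
\item If $K_{jl}$ is wide, $P$ is harmonic on $\{x_1\ne0,\ x'\ne0\}$. On each
side of the plane $x_1=0$ it is a polynomial of degree at most $p$ in $x_1$.
\end{itemize}
The Cartesian components of such fields contain only scalar modes
$|k|\le k_j+1$. In the first case, the scalar mode $\pm k$ is spanned by
products $x_1^a|x'|^{2n}(x_2\pm ix_3)^k$. In the second case, it solves on each
side a triangular system of $p+1$ second order equations of Euler type in
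$|x'|$. That system has $2(p+1)$ independent solutions, explicit in powers of
$|x'|$ and $\log|x'|$. In both cases $\dim\mathcal P_{jl}\le Cp^3/j$.

Near the body we use $K_0:=\overline{\D_{2S}}$. Fix a function $d$, analytic
near $K_0$, that vanishes simply on $\partial\D$ and is positive elsewhere in
$K_0$. One may take the harmonic function in $\D_{3S}$ with boundary values $0$
and $1$.

Consider the fields that are analytic near $K_0$ and whose curl vanishes on
$\partial\D$. Their tangential traces are closed $1$-forms. Fix a
finite-dimensional space $\mathcal H$ of such fields that attains all
cohomology classes occurring in this way. If $\partial\D$ is a topological
sphere, we may take $\mathcal H=\{0\}$.

We define $V_p$ as the space of all fields
\begin{equation}\label{Vp}
\curl\Big(\eta_0(d^2P_0+h)+P_*\nabla\eta_0
+\sum_{j=1}^p\sum_{l\in\mathcal I_j}\chi_{jl}P_{jl}\Big).
\end{equation}
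Here $h\in\mathcal H$ and $P_{jl}\in\mathcal P_{jl}$, while $P_0$ is a vector
polynomial and $P_*$ a scalar polynomial, both of degree at most $p$. The space
$V_p$ does not depend on $\tau,\rho,F$ or $b$. It is contained in $X$, and its
elements vanish for $|x|\ge r_{p+1}$. Since $\#\mathcal I_j\le C\log p$,
\begin{equation}\label{dim}
\dim V_p\le Cp^3+C\log p\sum_{j=1}^p\frac{p^3}j\le Cp^3\log^2p .
\end{equation}

\subsection*{Upper bound for the approximation error}

Again $u$ is a Leray solution and $\psi$ is its potential.

\begin{lem}\label{trunc}
For $\nu\ge1$ we have $\|u-\curl(\eta_\nu\psi)\|_X\le C2^{-\nu/30}$.
\end{lem}
\pf Let $R:=r_\nu$ and
$w:=u-\curl(\eta_\nu\psi)=(1-\eta_\nu)u-\nabla\eta_\nu\times\psi\in X$.
By Lemma \ref{exterior} it suffices to bound $Lw$ in $L^{6/5}$. Put
$g:=|\nabla^2u|+|\partial_1u|+|\Rot u|$. Since $\eta_\nu$ is radial,
\begin{multline*}
|Lw|\le Cg\,1_{\{|x|>R\}}
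+C\Big(R^{-1}\big(|\nabla^2\psi|+|\partial_1\psi|+|\Rot\psi|+|u|\big)\\
+R^{-2}\big(|\nabla\psi|+|\psi|\big)\Big)1_{B_{2R}}.
\end{multline*}
We have $g\in L^{q_0}$, and $g\le C\la x\ra^{-3/4}$ by Theorem \ref{analytic}.
So the first term has norm $O(R^{-3/29})$. By Lemma \ref{pot} and H\"older's
inequality, the terms with derivatives of $\psi$ have norm $O(R^{-2/5})$. The
terms $R^{-1}|u|$ and $R^{-2}|\psi|$ remain.

Suppose that $f\in L^r(\R^3)$ and $\partial_1f\in L^q(\R^3)$, with
$1/r=1/q-1/2$. For fixed $x'$ and $I:=(-2R^2,2R^2)$,
\[
\sup_I|f|^q\le CR^{2q-2}\int_I|\partial_1f|^q\,dx_1+CR^{-2}\int_I|f|^q\,dx_1 .
\]
Integrate this over $|x'|<2R$ and $|x_1|<2R$. By H\"older's inequality,
$\int_{I\times\{|x'|<2R\}}|f|^q\le CR^{2q}$. Hence
$\|f\|_{L^q(B_{2R})}\le CR^{2-1/q}$.

For $f=u$ and $(q,r)=(q_0,q_2)$, interpolation with $L^{q_2}$ gives
$\|u\|_{L^{6/5}(B_{2R})}\le CR^{4/5}$. For $f=\psi$ and $(q,r)=(q_1,q_3)$,
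H\"older's inequality gives
$\|\psi\|_{L^{6/5}(B_{2R})}\le CR^{41/30+18/30}=CR^{2-1/30}$. \epf

\begin{lem}\label{outer}
For $1\le j\le p$ and $l\in\mathcal I_j$ there is $P_{jl}\in\mathcal P_{jl}$
with
\[
\|\psi-P_{jl}\|_{C^3(K_{jl})}\le C4^je^{-\beta p}.
\]
\end{lem}
\pf Let $\Pi$ be the projection onto the modes $|k|\le k_j$. Its norm in
$C^3(K_{jl})$ is at most $Cp$, and it preserves both kinds of local functions.
Since $1+|x|\ge2^{j/2}$ on $K_{jl}$, \eqref{modes} gives
$\|\psi-\Pi\psi\|_{C^3(K_{jl})}\le C2^{-\delta p/2}$. So we may ignore the
restriction on the modes and apply $\Pi$ afterwards.

Let $K_{jl}$ be ordinary. On this patch $\la x\ra\ge cr_j$ and $m\ge cr_l$.
In the variables $(x_1/r_{j+1},x'/r_{l+1})$ it lies in $[-1,1]^3$. By
\eqref{an}, Lemma \ref{poly} applies in these variables, with $A$ and $\delta$
independent of $j,l,p$. Returning to the variable $x$ does not increase the
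derivatives.

Let $K_{jl}$ be wide, and put $r:=r_j$. On this patch
$p\sqrt r\le|x'|\le2r/p^3$ and $r/3\le|x_1|\le2r$. We treat the two signs of
$x_1$ separately, on the larger set $I\times A$, where
\[
I:=\pm[r/4,3r],\qquad A:=\{p\sqrt r/2\le|x'|\le4r/p^3\}.
\]
There $s(x)\ge cp^2$. As $\Delta\psi=-\curl u$, Lemma \ref{vort} gives
$|\Delta\psi|\le Ce^{-cp^2}$.

Let $\mathcal C$ be the truncation at degree $p$ of the Chebyshev series in
$x_1\in I$. Its norm in $L^\infty$ is at most $2p+1$. By \eqref{an}, $\psi$ and
$\partial_1^2\psi$ are bounded and holomorphic in $x_1$ in a Bernstein ellipse
of fixed shape. Hence $|\psi-\mathcal C\psi|\le Ce^{-\beta p}$, and
\[
f:=\Delta\mathcal C\psi=\mathcal C\Delta\psi
+\partial_1^2(\mathcal C\psi-\psi)+(\partial_1^2\psi-\mathcal C\partial_1^2\psi)
\]
satisfies $|f|\le Ce^{-\beta p}$.

Let $T$ be the inverse of the Dirichlet Laplacian in $x'\in A$. By the maximum
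principle, $\|T\|_{\infty\to\infty}\le4r^2/p^6$. On polynomials of degree at
most $p$ in $x_1\in I$, Markov's inequality gives
$\|\partial_1^2\|_{\infty\to\infty}\le4p^4/r^2$. The product of these two
bounds is less than $1/2$. So the finite sum
\[
g:=\sum_{n\ge0}(-T\partial_1^2)^nTf
\]
satisfies $\Delta g=f$ and $|g|\le Cr^2e^{-\beta p}$.

Thus $H:=\mathcal C\psi-g$ is harmonic, is polynomial in $x_1$, and satisfies
$|\psi-H|\le Cr^2e^{-\beta p}$ on $I\times A$. Near $K_{jl}$ the fourth
derivatives of $\psi-H$ are $O(r^2)$, by \eqref{an} and interior estimates for
harmonic functions. Interpolation on unit balls gives the bound in $C^3$. Each
mode of $H$ solves the system of Euler type described above, so it extends to
all $x'\ne0$. \epf

\begin{lem}\label{inner}
There are $h\in\mathcal H$, a function $\phi$ and a field $\Theta$, analytic
near $K_0$, such that $\psi-\Psi=h+\nabla\phi+d^2\Theta$.
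\end{lem}
\pf The curl of $\psi-\Psi$ vanishes on $\partial\D$. Choose $h\in\mathcal H$
so that the tangential trace of $\xi:=\psi-\Psi-h$ is the differential of an
analytic function $\phi_0$ on $\partial\D$. In normal coordinates $(y,n)$ put
\[
\phi_1:=\phi_0(y)+\int_0^n\xi_n(y,t)\,dt.
\]
The form $\xi-\nabla\phi_1$ has no normal component. Its tangential components
vanish at $n=0$. So do their normal derivatives, because $\curl\xi=0$ there.

Solve $\Delta^3\phi=0$ in $\D_{3S}$, with the Dirichlet data of $\phi_1$ on
$\partial\D$ and zero data on $\partial B_{3S}$. Then $\phi$ is analytic up to
$\partial\D$ \cite[\S6.6]{Mo}, and $\phi-\phi_1=O(n^3)$. So $\xi-\nabla\phi$
vanishes to second order on $\partial\D$, and it is divisible by $d^2$. \epf

\begin{thm}\label{approx}
For every Leray solution $u$ there are $C,\beta>0$ with
\[
\dist_X(u-\bb,V_p)\le Ce^{-\beta p}\qquad(p\ge8).
\]
\end{thm}
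\pf Let $1\le\nu\le p$. We have
$\curl(\eta_0\nabla\phi)=-\curl(\phi\nabla\eta_0)$, so Lemma \ref{inner} gives
\[
\curl(\eta_\nu\psi)-\bb=\curl\Big(\eta_0(d^2\Theta+h)-\phi\nabla\eta_0
+\sum_{j=1}^\nu\sum_{l\in\mathcal I_j}\chi_{jl}\psi\Big).
\]
Replace $\Theta$ and $-\phi$ by polynomials from Lemma \ref{poly}. On each
$K_{jl}$, replace $\psi$ by the field from Lemma \ref{outer}. The result
belongs to $V_p$. The change is at most $C4^\nu e^{-\beta p}$ in $C^2$ and is
supported in $|x|\le r_{\nu+1}$. Its norm in $X$ is therefore at most
$C2^{6\nu}e^{-\beta p}$. With Lemma \ref{trunc},
\[
\dist_X(u-\bb,V_p)\le C2^{-\nu/30}+C2^{6\nu}e^{-\beta p}.
\]
For large $p$, take $\nu=\lfloor\min\{1,\beta/10\}\,p\rfloor$. \epf

\begin{cor}\label{dense}
For every $\varphi\in X$ we have $\dist_X(\varphi,V_p)\to0$ as $p\to\infty$.
\end{cor}
\pf The fields with this property form a closed subspace of $X$. Let $G$ be
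admissible, and consider the data $b=0$ and $F=\epsilon G$. By the implicit
function theorem there are Leray solutions of the form
$\epsilon L^{-1}G+O(\epsilon^2)$ in $X$. They lie in the subspace by Theorem
\ref{approx}, and hence so does $L^{-1}G$. These fields are dense in $X$. \epf

\subsection*{Lower bound}

\begin{thm}\label{lower}
Let $\D$ be the unit ball and $b=0$. There is $C_0>0$ with the following
property. For any subspaces $W^N\subset L^2(\D_3)^3$ with $\dim W^N\le N$, there
is an admissible $F$ for which \eqref{NS} has a unique Leray solution $u$, and
\[
\dist_{L^2(\D_3)}(u,W^N)\ge e^{-C_0N^{1/3}}\qquad\text{for infinitely many }N.
\]
\end{thm}
\pf Let $\mathcal B$ be the Banach space of bounded holomorphic functions on
the polydisc $\{|z_i|<2\}$ that are real at real points. For
$\Theta\in\mathcal B$ put
\[
g:=(|x|^2-1)^2e^{-|x|^2}\Theta(x/|x|^2),\qquad
u_\Theta:=(0,\partial_3g,-\partial_2g).
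\]
On $\Gamma_{1/2}$ we have $|z/(z\cdot z)|<1$. So
$F:=Lu_\Theta+\tau(u_\Theta\cdot\nabla)u_\Theta$ is admissible, and $u_\Theta$
is a Leray solution with this force.

Let $U:=\{|x_1|,|x_3|<1/2,\ 3/2<x_2<2\}$. Integrating $\partial_2g$ along lines
that start on $\partial\D$ gives
$\|g\|_{L^2(U)}\le C\|u_\Theta\|_{L^2(\D_3)}$. If $\Theta$ is a polynomial of
degree at most $n$, Bernstein's inequality for the growth of polynomials then
gives
\[
\|\Theta\|_{\mathcal B}\le C^{n+1}\|u_\Theta\|_{L^2(\D_3)}.
\]
Take $n=\lceil(6N)^{1/3}\rceil$, so that $\binom{n+3}3>N$. Then some such
$\Theta\ne0$ has $u_\Theta\perp W^N$.

It follows that, for large $C_0$, the continuous seminorms
$\Theta\mapsto e^{C_0N^{1/3}}\dist(u_\Theta,W^N)$ are not uniformly bounded.
By the Banach--Steinhaus theorem they are unbounded at some $\Theta$, and we
may take $\|\Theta\|_{\mathcal B}$ as small as we like. The difference
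$z\in X$ between another Leray solution and $u_\Theta$ satisfies
$\|\nabla z\|_2^2\le C\tau\|u_\Theta\|_3\|\nabla z\|_2^2$. So $z=0$. \epf

\section{The nonlinear problem with artificial boundary conditions}

Let $R\ge r_{p+2}$, and write $n=x/R$ on $\partial B_R$. We put
\begin{align*}
W_R&:=\{z\in H^1(\D_R)^3:\ \dv z=0,\ z|\partial\D=0\},\qquad
|z|_R^2:=\|\nabla z\|_2^2+\tfrac\tau2\|z\|_{L^2(\partial B_R)}^2,\\
A_R(v,\varphi)&:=\int_{\D_R}\big(\nabla v\cdot\nabla\varphi
+(\tau\partial_1v+\Rot v)\cdot\varphi\big)
+\frac\tau2\int_{\partial B_R}(1-n_1)\,v\cdot\varphi,\\
\gamma_R(v,v',\varphi)&:=\tau\int_{\D_R}((v\cdot\nabla)v')\cdot\varphi
-\frac\tau2\int_{\partial B_R}(v\cdot n)\,v'\cdot\varphi .
\end{align*}
The form $A_R$ is that of \cite{DKN}, and the boundary term in $\gamma_R$
follows \cite{DK}. Integration by parts gives $A_R(z,z)=|z|_R^2$ and
$\gamma_R(v,z,z)=0$ for $z\in W_R$ and solenoidal $v$. For $w,\varphi\in W_R$
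let
\[
\la\N_R(w),\varphi\ra:=A_R(\bb+w,\varphi)+\gamma_R(\bb+w,\bb+w,\varphi)
-\int_{\D_R}F\cdot\varphi .
\]
Given a closed subspace $W$ with $V_p\subset W\subset W_R$, we look for
$u_W=\bb+w_W$ such that
\begin{equation}\label{gal}
w_W\in W,\qquad\la\N_R(w_W),\varphi\ra=0\quad\text{for all }\varphi\in W .
\end{equation}
For $W=V_p$ this is a system of $\dim V_p$ quadratic equations. For $W=W_R$ it
is the weak form of \eqref{NS} in $\D_R$, with the artificial boundary
condition
\begin{equation}\label{abc}
\partial_nu-\pi n+\tfrac\tau2(1-n_1-u\cdot n)\,u=0\quad\text{on }\partial B_R .
\end{equation}

\begin{lem}\label{basic}
There is a linear extension operator $\E:W_R\to\V$ that leaves $V_p$ unchanged
and satisfies $\|\nabla\E z\|_2\le C_1|z|_R$, with $C_1\ge1$ independent of
$R$. For $\tilde w\in V_p$, $\tilde u:=\bb+\tilde w$ and $z\in W_R$,
\begin{gather}
\la\N_R(\tilde w+z)-\N_R(\tilde w),z\ra\ge
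|z|_R^2-\tau\big\||\tilde u|\,\E z\big\|_2\,|z|_R,\label{mono}\\
\big|\la\N_R(\tilde w),z\ra-\la\N(\tilde w),\E z\ra\big|\le C2^{-p}|z|_R.
\label{cons}
\end{gather}
If $\varphi\in X$ has support in $B_R$, then
\begin{equation}\label{test}
\begin{aligned}
|A_R(v,\varphi)|&\le C(\|v\|_6+\|\nabla v\|_2)\|\varphi\|_X,\\
|\gamma_R(v,v',\varphi)|&\le C\|v\|_6\|\nabla v'\|_2\|\varphi\|_X .
\end{aligned}
\end{equation}
\end{lem}
\pf Extend $z$ by the Stokes flow in $B_{2R}\setminus\overline{B_R}$ with
boundary values $z$ and $0$, and by zero beyond. By scaling,
$\|\nabla\E z\|_2\le C(\|\nabla z\|_2+R^{-1}\|z\|_2)$. This is at most
$C|z|_R$, since
$\|z\|_2\le C(R\|\nabla z\|_2+R^{1/2}\|z\|_{L^2(\partial B_R)})$ by
\cite[Lemma 3.1]{DKN}.

The field $\tilde u$ vanishes near and outside $\partial B_R$. So the left-hand
side of \eqref{mono} equals $|z|_R^2-\tau\int((z\cdot\nabla)z)\cdot\tilde u$.
For the same reason, the difference in \eqref{cons} is
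$\int_{|x|>R}F\cdot\E z$. For \eqref{test}, move $\partial_1$ and $\Rot$ onto
$\varphi$ and use H\"older's inequality. \epf

We shall also use the following consequence of Rellich's theorem:
\begin{equation}\label{comp}
u_0\in L^3,\quad z_k\rightharpoonup0\text{ in }\V
\quad\Longrightarrow\quad\big\||u_0|\,z_k\big\|_2\to0 .
\end{equation}
The next lemma is the step that removes the need for nondegeneracy.

\begin{lem}\label{local}
Let $u_0=\bb+w_0$ be a Leray solution. There are a weak neighbourhood
$\mathcal U$ of $w_0$ in $\V$ and constants $C,\beta,p_0$ with the following
property. If $p\ge p_0$ and $u_W$ solves \eqref{gal} with
$\E w_W\in\mathcal U$, then
$\|\nabla(u_W-u)\|_{L^2(\D_R)}\le Ce^{-\beta p}$ for some Leray solution $u$.
\end{lem}
\pf \emph{Step 1: finite-dimensional reduction.} There are admissible forces
$F_1,\dots,F_a$ such that, with $\ell(z):=(\int F_i\cdot z)_{i\le a}\in\R^a$,
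\begin{equation}\label{gard}
\tau^2\big\||u_0|\,z\big\|_2^2\le(2C_1)^{-2}\|\nabla z\|_2^2+|\ell(z)|^2
\qquad(z\in\V).
\end{equation}
Indeed, let $G_1,G_2,\dots$ be admissible and total in $L^{6/5}$. If
\eqref{gard} failed for each of the choices $(kG_1,\dots,kG_k)$, the normalized
counterexamples $z_k$ would tend weakly to zero. This contradicts \eqref{comp}.

Write $\xi\cdot\mathbf F:=\sum\xi_iF_i$ for $\xi\in\mathbb C^a$, and put
\[
\mathcal M(w):=\N(w)+\ell(w-w_0)\cdot\mathbf F.
\]
The operator $\mathcal M'(w_0)-L:X\to Y$ is compact. To see this, approximate
$u_0$ in $L^3$ and $\nabla u_0$ in $L^2$ by bounded functions with bounded
support, and use Rellich's theorem. By Lemma \ref{exterior} and \eqref{gard},
for $z\in X$,
\[
\la\mathcal M'(w_0)z,z\ra=\|\nabla z\|_2^2
-\tau\int((z\cdot\nabla)z)\cdot u_0+|\ell(z)|^2\ge\tfrac12\|\nabla z\|_2^2 .
\]
So $\mathcal M'(w_0)$ is an isomorphism. The implicit function theorem gives a
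bounded holomorphic map $\xi\mapsto w(\xi)$ from a polydisc $\{|\xi_i|<2r\}$
into the complexification of $X$. It is real for real $\xi$, and
\[
w(0)=w_0,\qquad\mathcal M(w(\xi))=\xi\cdot\mathbf F.
\]
Put $g(\xi):=\xi-\ell(w(\xi)-w_0)$. For real $\xi$, the field $\bb+w(\xi)$ is a
Leray solution with the admissible force $F+g(\xi)\cdot\mathbf F$. In
particular it solves \eqref{NS} if $g(\xi)=0$.

\smallskip
\emph{Step 2: uniform approximation.} By Theorem \ref{approx}, the closed sets
\[
\{\xi\in[-r,r]^a:\ \dist_X(w(\xi),V_p)\le ke^{-p/k}\text{ for all }p\ge8\},
\qquad k\in\mathbb N,
\]
cover $[-r,r]^a$. By Baire's theorem one of them contains a cube
$I_1\times\dots\times I_a$.

The function $\xi\mapsto\log\dist(w(\xi),V_p+iV_p)$ is the logarithm of the
norm of a holomorphic map into a quotient space. So it is plurisubharmonic, and
it is bounded above uniformly in $p$. We apply the two-constants theorem
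\cite[Theorem 4.3.7]{R} to each variable in turn, in the disc $|\xi_i|<2r$ slit
along $I_i$. This gives
\begin{equation}\label{unif}
\dist_X(w(\xi),V_p)\le Ce^{-\beta p}\qquad\text{for all }\xi\in[-r,r]^a .
\end{equation}

\emph{Step 3: comparison.} Let
$\mathcal U:=\{w\in\V:|\ell(w-w_0)|<r'\}$, where $r'\le r/2$ is small. Given
$u_W$, put $\xi:=\ell(\E w_W-w_0)$. By \eqref{unif} there is $\tilde w\in V_p$
with $\|\tilde w-w(\xi)\|_X\le Ce^{-\beta p}$. Let $z:=w_W-\tilde w\in W$.

For small $r'$ and large $p$, the norm $\|\tilde w-w_0\|_3$ is so small that
\[
\tau\big\||\tilde u|\,\E z\big\|_2\le
\tau\big\||u_0|\,\E z\big\|_2+\tfrac14|z|_R.
\]
By Young's inequality and \eqref{gard},
\[
\tau\big\||u_0|\,\E z\big\|_2|z|_R\le\tfrac12|z|_R^2+|\ell(\E z)|^2.
\]
Hence \eqref{mono} and \eqref{gal} give
\[
\tfrac14|z|_R^2\le-\la\N_R(\tilde w),z\ra+|\ell(\E z)|^2 .
\]
Now $\ell(\E z)=\xi-\ell(\tilde w-w_0)$ and
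$\xi\cdot\mathbf F=\mathcal M(w(\xi))$. So, by \eqref{cons}, the right-hand
side is at most
\[
\la\mathcal M(w(\xi))-\mathcal M(\tilde w),\E z\ra+C2^{-p}|z|_R
\le Ce^{-\beta p}|z|_R .
\]
It follows that
\begin{equation}\label{close}
\|\nabla(\E w_W-w(\xi))\|_2\le Ce^{-\beta p},\qquad
|g(\xi)|=|\ell(\E w_W-w(\xi))|\le Ce^{-\beta p}.
\end{equation}

\emph{Step 4: return to the original force.} The map $g$ is real analytic, and
$g(0)=0$. By the inequality of \L ojasiewicz \cite{L}, there is $\theta>0$
such that
\[
\dist(\xi,g^{-1}(0))\le C|g(\xi)|^\theta\qquad(|\xi|\le r/2),
\]
where $g^{-1}(0)$ is the set of real zeros. A nearest zero $\xi^*$ satisfies
$|\xi^*|\le2|\xi|\le r$. Then $u:=\bb+w(\xi^*)$ is a Leray solution of
\eqref{NS}, and by \eqref{close},
\[
\|w(\xi)-w(\xi^*)\|_X\le C|\xi-\xi^*|\le Ce^{-\theta\beta p}.
\]
Together with the first bound in \eqref{close}, this proves the lemma. \epf

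We come to the main result.

\begin{thm}\label{main}
Let $\tau>0$ and $\rho\in\R$. Let $b$ be analytic with zero flux, and let $F$
be admissible. There are $C,\beta>0$ and $p_0$ such that the following holds for
all $p\ge p_0$, all $R\ge r_{p+2}$ and all closed subspaces $W$ with
$V_p\subset W\subset W_R$.
\begin{enumerate}
\item[(i)] Problem \eqref{gal} has a solution.
\item[(ii)] For every solution $u_W$ of \eqref{gal} there is a Leray solution
$u$ of \eqref{NS} with
\begin{equation}\label{err}
\|\nabla(u-u_W)\|_{L^2(\D_R)}\le Ce^{-\beta p}.
\end{equation}
\item[(iii)] For every nondegenerate Leray solution $u$ there is a solution
$u_W$ of \eqref{gal} that satisfies \eqref{err}. In this part $C,\beta,p_0$ may
depend on $u$.
\end{enumerate}
\end{thm}
\pf (i) Let $\theta_\epsilon$ be Hopf's cutoff function
\cite[Lemma III.6.2]{G}. It equals $1$ near $\partial\D$, is supported within
distance $C\epsilon$ of $\partial\D$, and satisfies
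$|\nabla\theta_\epsilon|\le C\epsilon/\dist(\cdot,\partial\D)$. Put
$\bb_\epsilon:=\curl(\theta_\epsilon\eta_0\Psi)$. Then $\bb_\epsilon-\bb\in X$,
and Hardy's inequality gives
$\||\bb_\epsilon|\,z\|_2\le C\epsilon\|\nabla z\|_2$ for $z\in\V$.

Fix a small $\epsilon$. By Corollary \ref{dense}, there are $\tilde w\in V_p$
that converge to $\bb_\epsilon-\bb$ in $X$ as $p\to\infty$. For large $p$,
\eqref{mono} and \eqref{cons} give
\[
\la\N_R(\tilde w+z),z\ra\ge\tfrac12|z|_R^2-C|z|_R\qquad(z\in W).
\]
So all solutions of \eqref{gal} satisfy $|w_W|_R\le C$, uniformly in $p$, $R$
and $W$. If $\dim W<\infty$, Brouwer's theorem gives a solution.

In general we exhaust $W$ by finite-dimensional subspaces containing $V_p$ and
pass to a weak limit. This is possible because $H^1(\D_R)$ embeds compactly
into $L^4(\D_R)$ and $L^3(\partial B_R)$.

\smallskip
(ii) Suppose the claim is false. Then there are $p_k\to\infty$, $R_k$, $W_k$
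and solutions $\bb+w_k$ of \eqref{gal} whose distance from every Leray solution
exceeds $e^{-p_k/k}$. By (i), a subsequence of $\E w_k$ converges weakly in
$\V$ to some $w_0$.

Let $\varphi\in C^\infty_{0,\sigma}(\Ext)$, and choose
$\varphi_k\in V_{p_k}$ with $\varphi_k\to\varphi$ in $X$. By \eqref{gal} and
\eqref{test},
\[
\la\N_{R_k}(w_k),\varphi\ra=\la\N_{R_k}(w_k),\varphi-\varphi_k\ra\to0.
\]
Hence $\bb+w_0$ is a Leray solution. Lemma \ref{local} applies to the
subsequence for large $k$, and gives a contradiction.

\smallskip
(iii) By the exhaustion used in (i), we may assume that $\dim W<\infty$. By
Theorem \ref{approx} and \eqref{cons}, there are $\tilde w\in V_p$ and
$\epsilon_p=Ce^{-\beta p}$ with
\[
\|u-\tilde u\|_X\le\epsilon_p,\qquad
|\la\N_R(\tilde w),\varphi\ra|\le\epsilon_p|\varphi|_R\quad(\varphi\in W_R).
\]
For $t\in[0,1]$ define $H_t:W\to W'$ by
\begin{multline*}
\la H_t(z),\varphi\ra:=A_R(z,\varphi)+\gamma_R(\tilde u,z,\varphi)
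+\gamma_R(z,\tilde u,\varphi)\\
+t\gamma_R(z,z,\varphi)+t\la\N_R(\tilde w),\varphi\ra .
\end{multline*}
Then $H_1(z)=\N_R(\tilde w+z)$. We claim that for large $p$ no $H_t$ vanishes
on the sphere $|z|_R=\epsilon_p^{1/2}$.

Otherwise there is a sequence of such zeros $z$ with $p\to\infty$. Along a
subsequence, $\E z/\epsilon_p^{1/2}$ converges weakly in $\V$ to some $\zeta$.
Divide the equation by $\epsilon_p^{1/2}$ and pass to the limit as in (ii). The
last two terms tend to zero, so $\zeta$ solves \eqref{lin}. Hence $\zeta=0$. On
the other hand, testing with $z$ and using \eqref{mono} gives
\[
1\le\tau\big\||\tilde u|\,\E z/\epsilon_p^{1/2}\big\|_2+\epsilon_p^{1/2}.
\]
The right-hand side tends to zero by \eqref{comp}, since $\tilde u\to u$ in
$L^3$. This proves the claim.

The linear map $H_0$ is therefore invertible. So $H_1$ has degree $\pm1$ on the
ball $|z|_R<\epsilon_p^{1/2}$, and it has a zero $z$ there. The field
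$u_W:=\tilde u+z$ solves \eqref{gal} and satisfies \eqref{err}, with $\beta/2$
in place of $\beta$. \epf

\begin{cor}\label{rates}
Under the assumptions of Theorem \ref{main}, the following holds.
\begin{enumerate}
\item[(a)] Let $W=V_p$ and $N=\dim V_p$, with $p$ large. Every Galerkin
solution lies within
\[
C\exp\big(-\beta N^{1/3}(\log N)^{-2/3}\big)
\]
of a Leray solution, in the norm $\|\nabla\cdot\|_{L^2(\Ext)}$. In general the
exponent $1/3$ cannot be increased, for any choice of linear spaces.
\item[(b)] There is $\theta>0$ such that, for large $R$, the problem in $\D_R$
with the boundary condition \eqref{abc} is solvable, and each of its solutions
lies within $CR^{-\theta}$ of a Leray solution, in the norm
$\|\nabla\cdot\|_{L^2(\D_R)}$. The same is true for the condition $u=0$ on
$\partial B_R$, that is, for Leray's method of invading domains.
\end{enumerate}
\end{cor}
\pf For (a), problem \eqref{gal} does not depend on $R$. Apply \eqref{err} with
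$R$ so large that the gradients of all fields involved are at most
$e^{-\beta p}$ in $L^2(|x|>R)$. Such an $R$ exists uniformly in the Leray
solution $u$. Indeed, the Leray solutions are bounded in $\bb+\V$ and hence
form a weakly compact set, so we may let $R\to\infty$ and pass to a weak limit
of the solutions $u$ given by \eqref{err}. This limit is a Leray solution, and
it satisfies \eqref{err} on all of $\Ext$ by lower semicontinuity. Now use
\eqref{dim}. The last assertion is Theorem \ref{lower} combined with
Poincar\'e's inequality.

For (b), take $p=\lfloor\log_2(R/S)\rfloor-2$, and let $W$ be $W_R$ or its
subspace of fields that vanish on $\partial B_R$. \epf

\end{document}
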